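\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{slashed}
\begin{document}

\title{Gauge-invariant polarization of direct $J/\psi$ to ${\mathcal O}(\alpha_s^3)$ in the improved color evaporation model in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive in closed form the spin amplitudes for direct $J/\psi$ hadroproduction in the improved color evaporation model at $\mathcal{O}(\alpha_s^3)$. They are gauge invariant, exact in the charm velocity, and valid in all partonic channels for all $p_T>0$ without a cutoff. From them we obtain $\lambda_\vartheta$, $\lambda_\varphi$, $\lambda_{\vartheta\varphi}$, and the frame-invariant parameter $\tilde\lambda$ through order $1/p_T^2$. For any nonnegative parton distributions, energy, and rapidity, $\tilde\lambda$ lies between 0.967 and 0.991 (for $m_c=1.27$~GeV), up to a power correction whose leading term is smaller than $2.4M_{J/\psi}^2/p_T^2$. Production is thus transverse at high $p_T$. This reverses the conclusion of the existing $\mathcal{O}(\alpha_s^3)$ calculation, whose spin projector is shown to violate the Ward identity. We also bound the effect of feed down.
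\end{abstract}
\maketitle

\section{Introduction}

The polarization of quarkonium tests how a heavy quark pair made in a hard collision becomes a bound state. In nonrelativistic QCD (NRQCD) \cite{BBL} it depends on fitted long-distance matrix elements, and a joint description of yields and polarization remains an active subject \cite{recent}. The improved color evaporation model (ICEM) \cite{MV} has one normalization per state, which cancels in the direct polarization. It can now be confronted with CMS data extending to $p_T=120$~GeV, where the prompt $J/\psi$ polar anisotropy in the helicity frame levels off near 0.3 \cite{CMS}.

Cheung and Vogt computed the ICEM polarization in $k_T$ factorization \cite{CVkt} and then at $\mathcal{O}(\alpha_s^3)$ in collinear factorization \cite{CV}. They later extended the collinear calculation to nuclear collisions and photoproduction \cite{CVlater}. Reference~\cite{CV} finds that $\tilde\lambda$ decreases with $p_T$ and that production becomes longitudinal. That calculation is numerical, cuts off the propagators, and applies a threshold spin projector at nonzero relative momentum. We remove the last two approximations and solve the high-$p_T$ problem analytically, including the complete first power correction.

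Several ingredients are known. Tree amplitudes for a massive pair and three partons exist in other spin bases \cite{trees}. Gluon fragmentation gives transverse polarization in NRQCD \cite{CW}, and the relation between NRQCD and color evaporation \cite{BBLee} suggests the same behavior here. Hard coefficients at next-to-leading power are known for massless pairs \cite{KMQS}, as are the first relativistic corrections to the NRQCD polarization \cite{HK}. The ICEM, however, sums all partial waves at quark velocities up to 0.73. What is new here is a rest-frame form of the amplitudes that makes this sum tractable, the resulting polarization parameters with their exact velocity dependence, and bounds independent of the parton distribution functions (PDFs).

The amplitudes are derived in Sec.~\ref{amp}, and the spin density matrix in Sec.~\ref{dens}. Section~\ref{res} gives the polarization parameters and the bounds. We conclude in Sec.~\ref{con}.

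\section{Polarized Cross Section}
\label{amp}

Consider $a+b\to c(p)+\bar c(\bar p)+\ell$, where $\ell$ is a light parton, $P=p+\bar p$, and $P^2=M^2$. As in Ref.~\cite{CV}, the $J/\psi$ inherits the spin state of a triplet pair, and the squared amplitude is integrated over the relative momentum. With Cartesian spin indices $i,j$,
\begin{equation}
d\sigma^{ij}=F_{J/\psi}\sum_{a,b}\int_{M_{J/\psi}}^{2m_D}\!dM\int dx_a\,dx_b\,f_a(x_a)f_b(x_b)\,
\frac{d\hat\sigma^{ij}_{ab}}{dM}\bigg|_{P=(M/M_{J/\psi})p_\psi}.
\label{icem}
\end{equation}
We do not add intrinsic $k_T$. Let $m$ be the charm mass, $r=2m/M$, $\bar r=1-r$, and $\beta=\sqrt{1-r^2}$. For $m=1.27$~GeV and $3.10<M<3.72$~GeV, we have $0.682<r<0.820$.

In the pair rest frame the quark moves along a unit vector $\bm n$. Boosting two-component spinors $\xi$ and $\xi'$ along $\pm\bm n$, we write the on-shell amplitude as
\begin{equation}
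\mathcal M=g_s^3\,\xi^\dagger(S+\bm V\cdot\bm\sigma)\,\xi'.
\end{equation}
A triplet with polarization $\bm\epsilon_\psi$ then has amplitude $\sqrt2g_s^3\,\bm\epsilon_\psi^*\cdot\bm V$. This is the exact spin projection \cite{BP}. It is gauge invariant because $\mathcal M$ is.

Reference~\cite{CV} instead replaces the spinors by $\Pi=\slashed\epsilon_\psi^*(\slashed P+m_\psi)/2m_\psi$ while keeping $p\ne\bar p$. To test this, take a color-singlet pair in $gq$ scattering, where only the two diagrams with the gluon on the charm line contribute. Replace the gluon polarization by its momentum $k$. For $\epsilon_\psi$ orthogonal to $p$, $\bar p$, and $k$, the factor multiplying the light-quark current is
\begin{equation}
\operatorname{tr}\left\{\left[\frac{(\slashed p-m)\slashed k\gamma^\mu}{2p\cdot k}-\frac{\gamma^\mu\slashed k(\slashed{\bar p}+m)}{2\bar p\cdot k}\right]\Pi\right\}
=\frac{m}{m_\psi}\left(\frac{p\cdot k}{\bar p\cdot k}-\frac{\bar p\cdot k}{p\cdot k}\right)\epsilon_\psi^{*\mu}.
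\label{ward}
\end{equation}
On-shell spinors annihilate both terms in the square bracket, but $\Pi$ does not. The Ward identity therefore fails at first order in the relative momentum.

We now compute $S$ and $\bm V$. Label the light partons $1,2,3$ in any order, with all momenta $k_i$ incoming, and define
\begin{equation}
s_{ij}=2k_i\cdot k_j,\qquad w=s_{12}+s_{13}=M^2-s_{23},\qquad G=\sqrt{s_{12}s_{13}s_{23}},\qquad \tau_{ij}=Ms_{ij}/G.
\end{equation}
We set $\hat s=s_{ab}$, $\hat t=s_{a\ell}$, and $\hat u=s_{b\ell}$. The pair has transverse momentum $G/\hat s$, so the rescaling in Eq.~(\ref{icem}) gives, for every $M$,
\begin{equation}
|\tau_{ij}|\le\tau_{ab}=M_{J/\psi}/p_T\equiv\tau .
\end{equation}
In the pair frame, take the $z$ axis along $\bm k_1/k_1^0$ and put the partons in the $xz$ plane with $k_2^x=-G/w$. Partons 2 and 3 then move at angles $-2\arctan\tau_{12}$ and $2\arctan\tau_{13}$ to this axis. Let $\bm e=(\hat{\bm x}-i\hat{\bm y})/\sqrt2$, $e=(0,\bm e)$, and $h=2e\cdot k_2=\sqrt2G/w$. The vectors
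\begin{equation}
\epsilon_1=e,\qquad \epsilon_2=e-hk_1/s_{12},\qquad \epsilon_3=e+hk_1/s_{13}
\end{equation}
describe helicities $(-,+,+)$. They lie in the plane spanned by $e$ and $k_1$, in which every scalar product vanishes. We also use
\begin{gather}
\nu=\bm n\cdot\bm e,\quad q=\frac{\beta\nu}{\sqrt2},\quad \zeta=\beta n_z,\quad \alpha=1-\bar\alpha=\frac{1-\zeta}{2},\quad u=\frac{\tau_{12}}{\alpha},\quad v=\frac{\tau_{13}}{\bar\alpha},\nonumber\\
\kappa=\frac1{1-\tau_{12}\tau_{13}}=-\frac{s_{23}}{w},\qquad Q(u)=|1+qu|^2+\frac{r^2u^2}{4},\qquad f(u)=\frac{1+qu}{Q(u)}.
\end{gather}
Note that $\alpha\bar\alpha=|q|^2+r^2/4$. With $d_i=2p\cdot k_i$, $\bar d_i=2\bar p\cdot k_i$, $\pi_i=2p\cdot\epsilon_i$, and $\bar\pi_i=-2\bar p\cdot\epsilon_i$,
\begin{gather}
d_1=\alpha w,\qquad \bar d_1=\bar\alpha w,\qquad d_2=-\kappa s_{13}\alpha Q(u),\qquad \bar d_3=-\kappa s_{12}\bar\alpha Q(v),\nonumber\\
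(\pi_1,\pi_2,\bar\pi_3)=-\sqrt2M\,(q,\;q+1/u,\;q+1/v).
\label{kin}
\end{gather}

For the charm line we use the second-order Feynman rules \cite{second}. The propagators are the scalar ones, $1/d_i$ and $1/\bar d_i$. A Lorenz-gauge field $J$ of momentum $K$ couples to a line of momentum $p'$ through $2p'\cdot J+\slashed K\slashed J$, and two fields couple through $\slashed J\slashed J'$. The chain is placed between $\bar u(p)$ and $P_Lv(\bar p)/m$, where $P_L$ is the left-handed projector. In every case below it reduces to $A+B\slashed k_1\slashed e$.

In two-component form, $\slashed k_1\slashed e$ becomes $(w/M)\bm e\cdot\bm\sigma$. Each spinor supplies a matrix $\mathcal B$ with
\[
\mathcal B^2=\tfrac M2(1+\beta\bm n\cdot\bm\sigma),\qquad
\mathcal B\,\bm e\cdot\bm\sigma\,\mathcal B=m\,\bm e\cdot\bm\sigma+\tfrac M2\nu(\beta+\bar r\,\bm n\cdot\bm\sigma).
\]
It follows that
\begin{equation}
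\bm V=U(\bm e-\bar r\nu\bm n)+\beta S\bm n,\qquad U=\frac{wB}{M},\qquad rS=A-\frac{w\pi_1B}{M^2}.
\label{V}
\end{equation}

For three gluons, the Berends-Giele recursion \cite{BG} stays in the plane of $e$ and $k_1$. It reads $K_I^2J_I=2\sum_{I=I'I''}[(J_{I''}\cdot K_{I'})J_{I'}-(J_{I'}\cdot K_{I''})J_{I''}]$ and gives $J_{ji}=-J_{ij}$ and
\begin{gather}
J_{12}=-\frac{h\epsilon_2}{s_{12}},\qquad J_{13}=\frac{h\epsilon_3}{s_{13}},\qquad J_{23}=\frac{hw^2}{G^2}e,\nonumber\\
s_{12}J_{123}=s_{13}J_{231}=-\frac{hs_{23}}{M^2}J_{23},\qquad J_{213}=-J_{123}-J_{231}.
\end{gather}
The spin-dependent vertices add up to the left-handed field strength $F_L$, and the Yang-Mills equation equates $D^2F_L$ to a term quadratic in $F_L$. Only gluon 1 contributes to $F_L$ at linear order. Its plane wave is annihilated by $D^2$ because $J\cdot k_1=J\cdot J'=0$, and the quadratic term vanishes because $(\slashed k_1\slashed e)^2=0$. This plane wave is therefore all of $F_L$.

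Define $X=\pi_2\bar\pi_3$, $\Theta=2s_{23}\,p\cdot J_{23}/M^2=-2q(\tau_{12}^{-1}+\tau_{13}^{-1})$, $H=X/\bar d_3+\Theta$, and $H'=X/d_2+\Theta$. The coefficients of $T^{a_i}T^{a_j}T^{a_k}$ are
\begin{align}
B_{123}&=(X/\bar d_3+M^2\Theta/s_{23})/d_1,& A_{123}&=\pi_1B_{123}-hH/s_{12},\nonumber\\
B_{231}&=(X/d_2+M^2\Theta/s_{23})/\bar d_1,& A_{231}&=\pi_1B_{231}-hH'/s_{13},\label{AB}\\
B_{213}&=X/(d_2\bar d_3),& A_{213}&=(\pi_1-h)B_{213}+hH/s_{12}+hH'/s_{13}.\nonumber
\end{align}
They simplify through the identities
\begin{equation}
\bar d_3H-\frac{w\pi_1\bar\pi_3}{M^2}=d_2H'-\frac{w\pi_1\pi_2}{M^2}=\frac{r^2s_{23}}2 .
\label{key}
\end{equation}
Indeed, by Eq.~(\ref{kin}) the first expression divided by $2s_{23}$ is
\[
\alpha\bar\alpha(1+qu)(1+qv)-\frac qvQ(v)+\frac qv(1-\alpha\bar\alpha uv)(1+qv)=\alpha\bar\alpha-|q|^2,
\]
and the second follows from $u\leftrightarrow v$. Equations~(\ref{V}), (\ref{AB}), and (\ref{key}) give
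\begin{equation}
B_{123}=\frac{2m^2}{d_1\bar d_3}+\frac{hw\bar\pi_3}{s_{12}s_{23}\bar d_3},\qquad
S_{123}=\frac{rs_{23}\pi_2}{2d_1\bar d_3},\qquad S_{231}=\frac{rs_{23}\bar\pi_3}{2\bar d_1d_2}.
\end{equation}
Since $\bar d_3-d_2=d_1-s_{12}$, both $A$ and $B$ in Eq.~(\ref{AB}) obey the Bern-Carrasco-Johansson relation \cite{BCJ} $d_1A_{123}+(\bar d_3-d_2)A_{213}=\bar d_1A_{231}$. Hence so does $S$, and
\begin{equation}
S_{213}=\frac{rs_{23}}{2d_2}\left(\frac{\pi_2}{\bar d_3}+\frac{hw}{s_{12}s_{13}}\right).
\end{equation}
Writing $U=U_0\hat U$, $S=U_0\,r\hat S/\sqrt8$, and $N=2w^2/(MG^2)$, we arrive at
\begin{equation}
\begin{array}{c|c|c|c}
 &U_0&\hat U&\hat S\\ \hline
123&\;-Ns_{13}\;&\;f(v)+\kappa r^2uv/[4Q(v)]\;&\kappa^2v(1+qu)/Q(v)\\
231&-Ns_{12}&f(u)+\kappa r^2uv/[4Q(u)]&\kappa^2u(1+qv)/Q(u)\\
213&Nw&f(u)f(v)&\;\kappa vf(u)/Q(v)+\kappa^2u/Q(u)
\end{array}
\label{gg}
\end{equation}
The orderings $132$, $321$, and $312$ follow from $s_{12}\leftrightarrow s_{13}$, $u\to u'=-\tau_{13}/\alpha$, and $v\to v'=-\tau_{12}/\bar\alpha$.

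For three positive helicities $F_L=0$. Then $U=0$ and $A$ is the known massive-scalar amplitude, Eq.~(3.17) of Ref.~\cite{BGKS}. In our normalization, up to a common phase,
\begin{equation}
S^{+++}_{ijk}=\frac{\sqrt2\,mM\,[k|\slashed P\slashed p|i]}{d_i\bar d_k\langle ij\rangle\langle jk\rangle}.
\label{ppp}
\end{equation}

The $q\bar q$, $qg$, and $\bar qg$ channels are crossings of one amplitude. Let parton 1 be a quark whose spinor is annihilated by $\slashed e$, parton 2 the antiquark, and parton 3 a gluon with polarization $\epsilon_3$. The light pair produces the field $\sqrt{2/s_{12}}\,\epsilon_2$, up to a phase. We suppress the square root until the end. The color structures are $C_1=t^b\otimes T^aT^b$, $C_2=t^b\otimes T^bT^a$, and $C_3=t^at^b\otimes T^b$, where $t^a$ acts on the light line.

For $C_2$, the three-gluon vertex produces the field $s_{23}J_{23}/M^2$. Its spin term cancels $\slashed\epsilon_2\slashed\epsilon_3=-hw\slashed k_1\slashed e/(s_{12}s_{13})$, leaving $A=H$ and $B=\bar\pi_3/\bar d_3$. Equation~(\ref{key}) then gives $S=rs_{23}/2\bar d_3$. For $C_1$ the same steps give $B=\pi_3/d_3$ and $S=rs_{23}/2d_3$. The gluon decouples from parton 1, and its coupling to parton 2 produces the field $s_{12}J_{23}/M^2$ with color $C_3$. With $N_q=2w^2/(MG\sqrt{s_{12}})$,
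\begin{equation}
\begin{array}{c|c|c|c}
 &U_0&\hat U&\hat S\\ \hline
C_1&N_q&\;f(u')\;&\;\kappa u'/Q(u')\\
C_2&-N_q&f(v)&\kappa v/Q(v)\\
C_3&\;N_qs_{12}/w\;&1&0
\end{array}
\label{qq}
\end{equation}
By parity and charge conjugation, the contribution of the other gluon helicity is obtained by exchanging the labels of the two light quarks. Equations~(\ref{V}) and (\ref{gg})--(\ref{qq}) are exact and have no singularity in $\bm n$ for $p_T>0$.

\section{Polarized production of direct $J/\psi$}
\label{dens}

The dilepton distribution depends only on the real part of the spin matrix. Including the flux and the three-body phase space,
\begin{equation}
\frac{d\hat\sigma^{ij}_{ab}}{dM^2d\hat t}=\frac{\alpha_s^3\beta}{N_{ab}\hat s^2}\sum{}'\int\frac{d\Omega_{\bm n}}{4\pi}\sum_{\rm color}\operatorname{Re}V^iV^{j*},
\label{xs}
\end{equation}
where $N_{ab}=256$, 96, and 36 for $gg$, $qg$, and $q\bar q$. The primed sum runs over helicity configurations modulo parity, each rotated to common axes. These are the three cyclic choices of parton 1 and Eq.~(\ref{ppp}) for gluons, and the two choices of parton 1 for quarks.

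For gluons, let $\phi_j^\pm$ be half the sum and half the difference of the amplitudes for the cyclic ordering $ijk$ and its reverse. For quarks, let $\phi_j$ multiply $C_j$. The color sums are, respectively,
\begin{gather}
18\sum_j|\phi_j^+|^2-\tfrac{14}9\Big|\sum_j\phi_j^+\Big|^2+10\sum_j|\phi_j^-|^2+2\Big|\sum_j\phi_j^-\Big|^2,\label{cg}\\
\tfrac76\big(|\phi_1+\phi_2|^2+|\phi_3|^2\big)+\tfrac32|\phi_1-\phi_2-\phi_3|^2+\tfrac53\operatorname{Re}(\phi_1+\phi_2)\phi_3^*.\label{cq}
\end{gather}
The last term of Eq.~(\ref{cq}) is odd in $\bm n$ and is dropped.

Let $R_{ij}$ be the spin matrix normalized to unit trace. The polarization parameters \cite{Faccioli} are
\begin{equation}
\lambda_\vartheta=\frac{1-3R_{zz}}{1+R_{zz}},\quad
\lambda_\varphi=\frac{R_{yy}-R_{xx}}{1+R_{zz}},\quad
\lambda_{\vartheta\varphi}=\frac{-2R_{xz}}{1+R_{zz}},\quad
\tilde\lambda=\frac{1-3\delta}{1+\delta},\quad \delta\equiv1-2R_{yy}.
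\label{lam}
\end{equation}
For nonnegative PDFs, the hadronic $R_{ij}$ at given $p_T$ and rapidity $y$ is a convex combination of partonic matrices with the same $\tau$. A uniform partonic bound on $R_{ij}$ is thus also a hadronic bound.

We next expand in $\tau$. The zeros of $Q$ have modulus $(\alpha\bar\alpha)^{-1/2}$, so the series for $\hat U$ and $\hat S$ converge for $\tau^2<(1-\beta)/(1+\beta)$. This holds in the whole mass window if $p_T>7.9$~GeV. Every entry of Eqs.~(\ref{gg}) and (\ref{qq}) has the form
\begin{equation}
\hat U=1-q^*g_1+q^{*2}g_2-\tfrac14r^2g_3+\mathcal O(\tau^3),\qquad \hat S=g_1-q^*g_2-qg_3+\mathcal O(\tau^3),
\end{equation}
where
\begin{equation}
(g_1,g_2,g_3)=\begin{cases}(v,\;v^2,\;v^2-uv)&\text{for }123,\\ (u+v,\;u^2+uv+v^2,\;u^2+v^2)&\text{for }213,\\ (v,\;v^2,\;v^2)&\text{for }C_2.\end{cases}
\label{gs}
\end{equation}
The $g_n$ vanish for $C_3$, and the other entries follow by substitution.

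Let $D_0$ and $D_n$ be the color vectors with components $U_0$ and $U_0g_n$. They do not depend on the azimuth of $\bm n$. With $\mu=n_z$, Eq.~(\ref{V}) becomes $\bm V=U\bm e+W\bm n$, where
\begin{equation}
W=-\bar r\nu\left(D_0+\frac r4D_3\right)+\frac\beta{\sqrt8}(1-\bar r\mu^2)(D_1-q^*D_2).
\end{equation}
The azimuthal average keeps terms with equal powers of $\nu$ and $\nu^*$, and $|\nu|^2=(1-\mu^2)/2$. With a dot denoting the color sum, we find
\begin{align}
|\bm V|^2&\to(1-\beta^2|\nu|^2)D_0^2+\tfrac18\beta^2(1-\beta^2\mu^4)D_1^2-\tfrac12r^2D_0\cdot D_3,\nonumber\\
|V_z|^2&\to\mu^2\left[\bar r^2|\nu|^2\left(D_0^2+\tfrac12rD_0\cdot D_3\right)+\tfrac18\beta^2(1-\bar r\mu^2)^2D_1^2\right],\nonumber\\
|V_x|^2-|V_y|^2&\to-\tfrac12\beta^2|\nu|^2(1-\bar r|\nu|^2)(1-\bar r\mu^2)\,D_0\cdot D_2,\label{avg}\\
\operatorname{Re}V_xV_z^*&\to\tfrac14\beta\mu(1-\bar r\mu^2)(r+\bar r\mu^2)\,D_0\cdot D_1.\nonumber
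\end{align}
Under $(u,v,q)\to-(u,v,q)$, the exact $\hat U$ is even and $\hat S$ is odd. Relative to $D_0^2$, the remainder is therefore $\mathcal O(\tau^4)$ in the first three lines and $\mathcal O(\tau^3)$ in the last.

These remainders are uniform in $\hat s$ and $\hat t$ because $D_0^2$ controls every $U_0$. As a form on the six orderings, Eq.~(\ref{cg}) has eigenvalues $9,9,8,20/3,5,5$, and $D_0$ belongs to the largest. For quarks,
\begin{equation}
D_0^2=|N_q|^2\left(6-\frac{6s_{12}}w+\frac{8s_{12}^2}{3w^2}\right)\ge\frac{21}8|N_q|^2.
\label{qmin}
\end{equation}
The equal-helicity amplitude does not enter at this order. In the pair frame $|d_i|,|\bar d_i|\ge M|k_i^0|(1-\beta)$, $|[k|\slashed P\slashed p|i]|\le M^2(1+\beta)|k_i^0k_k^0|^{1/2}$, and $2Mk_i^0=M^2-s_{jk}$. Since $M^2/\hat s\le\tau^2/4$,
\begin{equation}
|S^{+++}_{ijk}|\le\frac{\sqrt2\,r(1+\beta)M^3}{(1-\beta)^2(1-\tau^2)|s_{ij}s_{jk}|}.
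\label{small}
\end{equation}
This is $\mathcal O(\tau^4)$ relative to $|U_0|\simeq2\hat s^2/(M|s_{ij}s_{jk}|)$, the value when parton 1 is $\ell$.

It remains to evaluate the color products. We define
\begin{equation}
\frac{D_0\cdot D_1}{D_0^2}=\frac{2\zeta c_0}{1-\zeta^2},\qquad
\frac{(D_1^2,\;D_0\cdot D_2,\;D_0\cdot D_3)}{D_0^2}=\frac{4\tau^2\,(c_1,c_2,c_3)}{(1-\zeta^2)^2},
\end{equation}
and set $t_2=\tau_{13}$, $t_3=\tau_{12}$, and $t_1=-t_2-t_3=\tau_{23}+\mathcal O(\tau^3)$. For gluons, let $\Lambda=\frac12\sum_jt_j^2$ and $\eta=t_1^2t_2t_3/\Lambda^2$. Equations~(\ref{cg}) and (\ref{gs}) give $D_0^2=144\Lambda w^4/(M^4G^2)$ and
\begin{align}
c_0&=(t_3-t_2)(t_1^2+\Lambda)/(2\Lambda),&\tau^2c_1&=\Lambda\left[\tfrac79+(1-2\eta)\zeta^2\right],\nonumber\\
\tau^2c_2&=\Lambda\left[1-\tfrac12\eta+(1-\tfrac32\eta)\zeta^2\right],&\tau^2c_3&=\tau^2c_2-t_2t_3(1-\zeta^2).
\end{align}
For quarks, let $\tau^2\Omega=t_1^2t_2^2/(\frac49t_3^2-t_1t_2)$. Equations~(\ref{cq}) and (\ref{gs}) give
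\begin{equation}
c_0=\tau^2\Omega\,\frac{t_2-t_1}{2t_1t_2},\qquad c_1=\Omega\left(\tfrac79+\zeta^2\right),\qquad c_2=c_3=\Omega\,\frac{t_1-t_2}{2t_1}(1+\zeta^2).
\end{equation}

The choices of parton 1 carry weights $D_0^2$, proportional to $t_1^4$ for gluons and $t_1^2$ for quarks. We denote this average by $\langle\,\cdot\,\rangle$ and put $x=-\hat t/\hat s$ and $\chi=x(1-x)$. Using $\sum t_j^3=3t_1t_2t_3$, $\sum t_j^4=2\Lambda^2$, and $\sum t_j^5=5\Lambda t_1t_2t_3$, we obtain for $gg$
\begin{align}
\langle c_1\rangle&=(1-\chi)\left[\tfrac79+(1-5\omega)\zeta^2\right],\qquad \omega\equiv\chi^2/(1-\chi)^3\le\tfrac4{27},\nonumber\\
\langle c_2\rangle&=(1-\chi)\left[1-\tfrac54\omega+(1-\tfrac{15}4\omega)\zeta^2\right],\label{cgg}\\
\langle c_3\rangle&=(1-\chi)\left[1-\tfrac{11}4\omega+(1-\tfrac94\omega)\zeta^2\right].\nonumber
\end{align}
In the quark channels $\langle c_1\rangle=\Omega(\frac79+\zeta^2)$ and $\langle c_2\rangle=\langle c_3\rangle=\Omega\Phi(1+\zeta^2)$. Taking $a$ to be the quark,
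\begin{equation}
q\bar q:\ \ \Omega=\frac{9\chi^2}{4-9\chi},\ \ \Phi=\frac{1-4\chi}{2-4\chi};\qquad
qg:\ \ \Omega=\frac{9(1-x)^2}{9-9x+4x^2},\ \ \Phi=\frac{(2-x)^2}{2+2(1-x)^2}.
\label{cqq}
\end{equation}
No denominator vanishes on $0\le x\le1$, so replacing $\tau_{23}$ by $t_1$ preserves uniformity. In all channels,
\begin{equation}
0\le\langle c_n\rangle\le1+\zeta^2,\qquad n=1,2,3.
\label{cb}
\end{equation}

\section{Results}
\label{res}

We first check the unpolarized cross section against known limits. We then give the frame-dependent and frame-invariant parameters and consider feed down. Quoted numbers are evaluations of the displayed formulas, for $m=1.27$~GeV unless stated otherwise.

\subsection{Unpolarized $J/\psi$ $p_T$ distribution}

At leading power, the first line of Eq.~(\ref{avg}) averages to $ZD_0^2$, where $Z=(2+r^2)/3$. In each channel the trace of Eq.~(\ref{xs}) then has the gluon-splitting form
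\begin{equation}
\frac{d\hat\sigma_{ab}}{dM^2d\hat t}=\frac{\alpha_s\beta(2+r^2)}{12\pi M^2}\,\frac{d\hat\sigma(ab\to g\ell)}{d\hat t}\left[1+\mathcal O(\tau^2)\right].
\end{equation}
At $\beta=0$ and arbitrary $p_T$, Eqs.~(\ref{gg}) and (\ref{cg}) give
\begin{equation}
\sum{}'\sum_{\rm color}|\bm V|^2=\frac{4\sum_{i<j}s_{ij}^2(M^2-s_{ij})^2}{M^2\prod_{i<j}(M^2-s_{ij})^2}
\left\{\frac{40}9M^4+\frac43\left[19M^4-27(\hat s\hat t+\hat t\hat u+\hat u\hat s)\right]\right\}.
\end{equation}
The two terms have the known color-singlet and color-octet $^3S_1$ forms \cite{BR,CL}. At order $\beta^2$, the color-singlet part of Eq.~(\ref{qq}) gives a $qg$ squared amplitude proportional to
\[
\frac{(\hat s^2+\hat u^2)(3\hat t^2-2M^2\hat t+7M^4)+16M^2\hat s\hat t\hat u}{\hat t(\hat t-M^2)^4},
\]
which agrees with the sum of the three $^3P_J$ results \cite{BR}. Finally, the $gg$ and $qg$ coefficients in Eqs.~(\ref{cgg}) and (\ref{cqq}) coincide as $x\to0$, as $t$-channel gluon exchange requires.

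\subsection{$p_T$ and $y$ dependences of $\lambda_\vartheta$, $\lambda_\varphi$, and $\lambda_{\vartheta\varphi}$}

Integrating Eq.~(\ref{avg}) over $\mu$, with $\zeta=\beta\mu$, and dividing by the trace produces four quantities:
\begin{align}
\delta_\infty&=\frac{(1-r)^2}{5(2+r^2)},\qquad
K_I=\frac{\beta^2}{2Z}\int_0^1d\mu\,\frac{\mu^2(1-\bar r\mu^2)(r+\bar r\mu^2)}{1-\zeta^2},\nonumber\\
K_L&=\frac1Z\int_0^1\frac{d\mu}{(1-\zeta^2)^2}\Big\{\frac{\beta^2}2\left[\mu^2(1-\bar r\mu^2)^2-\delta_\infty(1-\beta^2\mu^4)\right]\langle c_1\rangle
+\left[r\bar r^2\mu^2(1-\mu^2)+2r^2\delta_\infty\right]\langle c_3\rangle\Big\},\nonumber\\
K_T&=\frac{\beta^2}Z\int_0^1\frac{d\mu}{(1-\zeta^2)^2}(1-\mu^2)(1-\bar r\mu^2)\left[1-\tfrac12\bar r(1-\mu^2)\right]\langle c_2\rangle.
\label{K}
\end{align}
These integrals are elementary. Polynomial division reduces them to $\int_0^1d\mu/(1-\zeta^2)=L\equiv\beta^{-1}\operatorname{artanh}\beta$ and $\int_0^1d\mu/(1-\zeta^2)^2=(L+r^{-2})/2$.

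Let $\theta=\mathcal O(\tau)$ be the angle of parton 1 from the polarization axis. Rotating each helicity configuration to that axis gives our main result,
\begin{align}
R_{zz}&=\delta_\infty+\tau^2K_L+\left\langle\tfrac12(1-3\delta_\infty)\theta^2-2K_Ic_0\theta\right\rangle+\mathcal O(\tau^4),\nonumber\\
R_{xz}&=\left\langle K_Ic_0-\tfrac12(1-3\delta_\infty)\theta\right\rangle+\mathcal O(\tau^3),\label{main}\\
\delta&=\delta_\infty+\tau^2(K_L-K_T)+\mathcal O(\tau^4).\nonumber
\end{align}
Together with Eq.~(\ref{lam}), this determines all four parameters. The $x$ axis is oriented as for $(1,2,3)=(a,b,\ell)$, so $c_0$ enters with the opposite sign for odd permutations.

In the pair frame the beams lie at angles $\pm\arctan\tau$ from their bisector. Their energies are proportional to $e^{\mp y}$, where $y$ is measured along beam $a$. The helicity (HX) axis is along the sum of their momenta, and hence
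\begin{equation}
(\theta_a,\theta_b,\theta_\ell)=\tau\,(\tanh y+1,\;\tanh y-1,\;\tanh y+1-2x).
\end{equation}
For the Collins-Soper (CS) frame, one drops $\tanh y$, exchanges $R_{xx}$ with $R_{zz}$, and reverses $R_{xz}$. As $p_T\to\infty$ at fixed $M$, and at every rapidity,
\begin{equation}
\lambda_\vartheta^{\rm HX}\to\lambda_\infty=\frac{7+6r+2r^2}{11-2r+6r^2},\qquad
\lambda_\varphi^{\rm CS},\,-\lambda_\vartheta^{\rm CS}\to\frac{\lambda_\infty}{2+\lambda_\infty},\qquad
\lambda_\varphi^{\rm HX},\,\lambda_{\vartheta\varphi}\to0 .
\label{limit}
\end{equation}

The exact amplitudes also give a weaker bound that has no remainder term. We use $f(u)-1=-q^*uf(u)-r^2u^2/[4Q(u)]$ and $|f(u)|^2\le1/Q(u)\le(1-|qu|)^{-2}$. Let $\rho_1$ and $\rho_2$ bound the sums of $|qu|$ and of $r|u|/2$ over the variables that occur in one entry of Eq.~(\ref{gg}) or (\ref{qq}). The deviation of that entry from $\bm V_0=U_0(\bm e-\bar r\nu\bm n)$ obeys
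\begin{equation}
\frac{|\bm V-\bm V_0|}{|U_0|}\le|\hat U-1|+\frac{\beta r|\hat S|}{\sqrt8}\le\frac{\rho_1}{1-\rho_1}+\frac1{(1-\rho_1)^2}\left[\rho_2^2+\frac{\beta\rho_2}{\sqrt2(1-\tau^2)^2}\right].
\end{equation}
From $\alpha\bar\alpha=|q|^2+r^2/4$, we may take $(\rho_1,\rho_2)=(1,2)\tau/r$ for gluons. Since $|q|/\alpha\le\beta/r$, we may take $(\beta,1+\beta)\tau/r$ for quarks. For $r\ge0.68$ and $\tau\le1/20$, the right side is below 0.20 and 0.15, respectively.

In the norm defined by Eq.~(\ref{xs}), these numbers are multiplied by at most $Z^{-1/2}$ for gluons and, by Eqs.~(\ref{cq}) and (\ref{qmin}), $[16/(7Z)]^{1/2}$ for quarks. Equation~(\ref{small}) adds less than $10^{-4}$. Thus $\|\bm V-\bm V_0\|<0.26\|\bm V_0\|$. All parton directions and the helicity axis lie between the beams, so $\bm V_0$ has $R_{zz}\le\delta_\infty+2\tau^2<0.0134$. The triangle inequality for angles gives $\arcsin\sqrt{R_{zz}}<\arcsin\sqrt{0.0134}+\arcsin0.26<0.38$, and so $R_{zz}<1/7$. For any nonnegative PDFs, energy, and rapidity,
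\begin{equation}
\lambda_\vartheta^{\rm HX}>\tfrac12\qquad\text{for all }p_T\ge20M_{J/\psi}=62~\text{GeV}.
\end{equation}

\subsection{$p_T$ and $y$ dependence of $\tilde\lambda$}

At threshold $\bm V=U\bm e$, so $\tilde\lambda=1$ at every $p_T$. This is the value for any mixture of states that are transverse about axes in the production plane \cite{Faccioli}. The departure from unity is entirely due to the relative motion, which is where Eq.~(\ref{ward}) shows that $\Pi$ fails.

To bound the power correction, we insert Eq.~(\ref{cb}) in Eq.~(\ref{K}). We use $(1-\bar r\mu^2)[1-\bar r(1-\mu^2)/2]\le(1+r)/2$ and
\[
\int_0^1d\mu\,\frac{1+\zeta^2}{(1-\zeta^2)^2}=\frac1{r^2},\qquad
\beta^2\int_0^1d\mu\,\frac{(1-\mu^2)(1+\zeta^2)}{(1-\zeta^2)^2}=2(L-1).
\]
The result is
\begin{equation}
0\le ZK_T\le(1+r)(L-1),\qquad
-\frac{\beta^2\delta_\infty}{2r^2}\le ZK_L\le\frac{\beta^2}{2r^2}-(L-1)+\frac{\bar r^2}{4r}+2\delta_\infty .
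\end{equation}
For $r\ge0.68$ we have $L-1<0.277$ and $(1+r)/Z<2.05$, so $K_T<0.57$. The bounds on $K_L$ are widest at $r=0.68$, where they give $-0.01<K_L<0.44$. Hence $|K_L-K_T|<0.6$ in every channel and at every angle.

Across the mass window, $0.0024<\delta_\infty<0.0082$. Averaging $\delta$ with the hadronic weights and using Eq.~(\ref{lam}), we obtain
\begin{equation}
0.967-2.4\,\frac{M_{J/\psi}^2}{p_T^2}\;\le\;\tilde\lambda\;\le\;0.991+2.4\,\frac{M_{J/\psi}^2}{p_T^2},
\label{band}
\end{equation}
up to $\mathcal O(M_{J/\psi}^4/p_T^4)$. The remainder is uniform in the PDFs, scales, energy, and rapidity. The displayed correction is 0.026 at $p_T=30$~GeV. Varying $m$ by $\pm0.09$~GeV, as in Ref.~\cite{CV}, widens the limiting interval only to $0.955<\tilde\lambda<0.996$. No choice of PDFs or scales reproduces the longitudinal limit reported there.

\subsection{Feed down}

Reference~\cite{CV} leaves open whether feed down can reconcile the model with the high-$p_T$ data. We make the usual approximations: decay recoil is neglected, $\psi(2S)\to J/\psi X$ preserves the spin, and $\chi_{cJ}\to J/\psi\gamma$ is an electric dipole transition.

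The $\psi(2S)$ mass window lies inside that of the $J/\psi$, so Eq.~(\ref{main}) applies and gives $\lambda_\infty\simeq0.97$. In a dipole transition the $J/\psi$ keeps the spin of the pair. A state $|J,J_z\rangle$ therefore yields $R_{zz}=|\langle1,J_z;1,0|J,J_z\rangle|^2\le2/3$, with no interference between different $J_z$. If a fraction $f_\chi$ of prompt $J/\psi$ comes from $\chi_c$ decays, then as $p_T\to\infty$
\begin{equation}
R_{zz}^{\rm prompt}\le0.0082\,(1-f_\chi)+\tfrac23f_\chi,
\end{equation}
whatever the $\chi_c$ polarizations. For $f_\chi=0.25$, the value quoted in Ref.~\cite{CMS}, this gives $\lambda_\vartheta^{\rm HX}>0.41$, above the measured plateau near 0.3. Reaching 0.3 would require $f_\chi>0.30$ even if every $\chi_c$ were a $\chi_{c2}$ with $J_z=0$.

\section{Conclusions}
\label{con}

We have obtained gauge-invariant ICEM spin amplitudes at $\mathcal O(\alpha_s^3)$ in all channels, and the direct $J/\psi$ polarization through order $1/p_T^2$ with its exact velocity dependence. Production is almost fully transverse at high $p_T$ for any nonnegative PDFs. Feed down at the measured level leaves the prompt polarization above the CMS plateau.

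We have not carried out the PDF convolution or refitted $F_{J/\psi}$. At small and moderate $p_T$, the agreement with data found in Ref.~\cite{CV} should be reexamined using Eq.~(\ref{xs}), with $k_T$ smearing or resummation \cite{SS}. Corrections of order $\alpha_s^4$, which reduce the transverse polarization in NRQCD \cite{BeR}, are also not included. Within the ICEM, a description of the high-$p_T$ data must rely on such corrections or on hadronization that changes the charm spin.

\end{document}
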